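# A Hardy–Ramanujan formula for Tesler matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(1^n)$ be the number of $n\times n$ Tesler matrices. We prove that
$$T(1^n)/T(1^{n-1})\sim A\,n^{-3/4}\exp\big(\pi\sqrt{2n/3}\big),$$
where $A=0.0933\ldots$ is given explicitly in terms of the roots of $\tan x=x$. This determines $\log T(1^n)$ up to $o(n)$. The proof rests on a general formula for the Kostant partition function of type $A$. For every dominant weight whose largest height grows like a power of the rank $n$, it evaluates the partition function within a factor $\exp(o(n))$, with the universal constant $(\mathrm e/2\pi)^{3/2}$. We also find an asymptotic equivalent for the growth rates of the Chan–Robbins–Yuen recurrences.

## 1. Introduction

Tesler matrices arose in the theory of Macdonald polynomials. They index the terms in Haglund's formula [9] for the Hilbert series of diagonal harmonics, and their number is a value of the Kostant partition function [15]. This paper concerns the growth of that number.

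The $k$th **hook sum** of an upper-triangular $n\times n$ matrix $(a_{ij})$ is $\sum_{j\ge k}a_{kj}-\sum_{i<k}a_{ik}$. Let $T(\alpha)$ count such matrices with non-negative integer entries and hook sums $\alpha=(\alpha_1,\dots,\alpha_n)$. A **Tesler matrix** has $\alpha=(1^n)$. The sequence $T(1^n)$ begins $1,2,7,40,357,4820$.

O'Neill [17] studied its asymptotics through the ratio $T(1^n)/T(1^{n-1})$. This ratio is the average of the diagonal product $\prod_i(a_{ii}+1)$ over Tesler matrices of size $n-1$. He bounded it below by $2n-3$, and recorded Pak's question of whether $\log T(1^n)$ has order $n^2$. Leake and Morales [12] improved the lower bound. Balashov, Bulavenko and Molybog [1] answered the question by finding the leading term of $\log T(1^n)$, which has order $n^{3/2}$. Lewis and Morales [14] have since computed the sequence up to $n=50$.

We determine the asymptotics of the ratio itself. Let $\xi_m\in(m,m+\frac12)$, for $m\geq1$, be the positive solutions of $\tan\pi\xi=\pi\xi$. Put
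$$\ell=\sum_{m\ge1}\Big(\frac1m-\frac1{\xi_m}\Big)=0.5690\ldots,\qquad A=\frac{\mathrm e^{3/2-\ell}}{24^{3/4}\sqrt{2\pi}}=0.0933\ldots$$

**Theorem 1.1.** *There is an absolute constant $\delta>0$ such that*
$$\frac{T(1^n)}{T(1^{n-1})}=A\,n^{-3/4}\,\mathrm e^{\pi\sqrt{2n/3}}\,\big(1+O(n^{-\delta})\big).$$
*Consequently*
$$\log T(1^n)=\frac{2\pi}{3}\sqrt{\frac23}\;n^{3/2}-\frac34\,n\log n+\Big(\frac34+\log A\Big)n+O(n^{1-\delta}).$$

By the Hardy–Ramanujan formula, the ratio is asymptotic to $4\sqrt3A\,n^{1/4}$ times the number of partitions of $n$.

**Example 1.2.** The formula is within four percent in these small cases.

| $n$ | 5 | 10 | 15 | 20 |
|---|---|---|---|---|
| $T(1^n)/T(1^{n-1})$ | 8.93 | 57.4 | 261.5 | 978.4 |
| $An^{-3/4}\mathrm e^{\pi\sqrt{2n/3}}$ | 8.65 | 55.3 | 252.7 | 946.9 |

O'Neill also considered the hook sums $(1^t,0^{n-t})$. For fixed $t$, these counts have the same exponential growth rate $c(t)$ as $T(t,0^{n-1})$. Chan, Robbins and Yuen [7] showed that the latter sequence satisfies a linear recurrence whose order is the number of partitions of $t$. For example, $c(1)=2$ and $c(2)=(5+\sqrt5)/2$.

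**Theorem 1.3.** *We have $c(t)=c_0(t)\big(1+O(t^{-1/41})\big)$, where*
$$c_0(t)=\frac{\mathrm e^{3/2}}{\sqrt{2\pi}\,(24t)^{3/4}}\;\mathrm e^{\pi\sqrt{2t/3}}.$$

Both theorems rest on a formula for arbitrary hook sums. Put $s_k=\alpha_1+\dots+\alpha_k$, write $K(s)=T(\alpha)$, and let $\|s\|=\max_k s_k$. For $\lambda\in(0,\infty)^n$ define
$$\Phi_s(\lambda)=\sum_k s_k\lambda_k-\sum_{i\le j}\log\big(1-\mathrm e^{-(\lambda_i+\dots+\lambda_j)}\big).$$
If all $s_k$ are positive, this strictly convex function has a unique minimizer $\lambda^*$. The number $\exp\Phi_s(\lambda^*)$ is the **capacity**, an upper bound for $K(s)$ used by Barvinok [2]. The lower bounds of Brändén, Leake and Pak [6], Leake and Morales [12], and Leake and Mohammadi Yekta [13] match it within a factor $\prod_k(s_k+1)^{O(1)}$. We identify the missing factor. Let
$$\kappa=\Big(\frac{\mathrm e}{2\pi}\Big)^{3/2},\qquad \varepsilon(s)=\frac1n\Big(1+\sum_{k}\min(1,\lambda_k^*)+\sum_{k<n}\min\Big(1,\Big|\log\frac{\lambda^*_{k+1}}{\lambda^*_k}\Big|\Big)\Big).$$

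**Theorem 1.4.** *For every vector $s$ of $n$ positive integers,*
$$\log K(s)=\Phi_s(\lambda^*)+\sum_{k=1}^n\log(\kappa\lambda_k^*)+O\big(n\,\varepsilon(s)^{1/35}\log^3(n+\|s\|)\big).$$
*If the weight $(\alpha_1,\dots,\alpha_n,-s_n)$ is dominant, that is, weakly decreasing, then*
$$\varepsilon(s)=O\Big(\|s\|^{-1/4}+\sqrt{\log(n+\|s\|)/n}\Big).$$
*The implied constants are absolute.*

So the error is $o(n)$ for every dominant weight with $\|s\|$ between two fixed positive powers of $n$. This includes the Tesler weight $(1^n,-n)$ and the sum $2\rho$ of the positive roots, both studied in [12].

**Outline:** Section 2 collects the earlier results we use. Section 3 compares integer flows with a flow polytope on a cycle, where rotational symmetry locates the mode exactly. Section 4 computes $\kappa$ from Zeilberger's product formula and proves Theorems 1.4 and 1.3. Section 5 studies a random Tesler matrix near its last row, which is where $\ell$ appears. Section 6 proves Theorem 1.1 by inserting and deleting a row.

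## 2. Background

Throughout, $C$ and all implied constants are absolute. The vector $s$ has positive integer entries, $N\ge n+\|s\|$ exceeds a large absolute constant, and $\Lambda=\log N$. We write $H$ for Shannon entropy and $\mathrm{KL}$ for relative entropy, and use their standard properties [8].

### 2.1. Integral flows

Elements of $[n]$ are **sites**, and non-empty intervals $e\subseteq[n]$ are **edges**. The interval $[i,j]$ represents the edge $i-1\to j$ of the complete graph on $\{0,\dots,n\}$. A **flow** $f$ assigns a real number $f_e\ge0$ to each edge. Its **heights** are $S_k(f)=\sum_{e\ni k}f_e$. Its net flow at the vertex $v$ is $S_{v+1}(f)-S_v(f)$, where $S_0=S_{n+1}=0$.

Place $a_{ij}$ on $[i,j-1]$ for $i<j$, and place $a_{ii}$ on $[i,n]$. This shows that $K(s)$ counts integer flows with heights $s$ [15]. Adding mass to singleton edges shows that $K$ is non-decreasing in each $s_k$.

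### 2.2. Capacity and entropy

We use the maximum entropy formulation of Barvinok and Hartigan [3]. Put
$$g(\theta)=-\log(1-\mathrm e^{-\theta}),\qquad b(\theta)=-g'(\theta)=\frac1{\mathrm e^\theta-1},\qquad h(y)=(y+1)\log(y+1)-y\log y .$$
Then $h(y)\le\theta y+g(\theta)$, with equality when $y=b(\theta)$. The geometric distribution with mean $y$ has entropy $h(y)$, the largest possible for a non-negative integer variable with that mean. We also have
$$\frac1\theta-\frac12\le b(\theta)\le\frac{\mathrm e^{-\theta/2}}\theta,\qquad b(\theta+x)\le \mathrm e^{-x}b(\theta)\quad(x\ge0),\qquad g''(\theta)\le\theta^{-2}.$$

Write $\lambda(e)=\sum_{k\in e}\lambda_k$ and $\mathcal H(f)=\sum_eh(f_e)$. For every flow $f$ and every $\lambda$,
$$\mathcal H(f)\le\Phi_{S(f)}(\lambda).\tag{2.1}$$
The flow $f^*_e=b(\lambda^*(e))$ has heights $s$ and satisfies $\mathcal H(f^*)=\Phi_s(\lambda^*)$. If the $F_e$ are independent geometric variables with means $b(\lambda(e))$, then
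$$K(s)=\mathrm e^{\Phi_s(\lambda)}\,\mathbb P(S(F)=s).\tag{2.2}$$

**Lemma 2.1.** *We have $N^{-2}\le\lambda_k^*\le N^2$ for every site, and $\lambda^*(e)\ge |e|/(C\sqrt{\|s\|})-1$ for every edge.*

*Proof.* The first claim follows from $b(\lambda_k^*)\le s_k$ and $\sum_ks_k\lambda_k^*=\sum_e\lambda^*(e)f_e^*\le n^2$. If $\lambda^*(e)\le1$, then the middle site of $e$ has height at least $b(1)|e|^2/4$. Hence $|e|\le C\sqrt{\|s\|}$. Cutting an arbitrary edge into pieces slightly longer than this gives the second claim. ∎

### 2.3. Method of Brändén, Leake and Pak

A homogeneous polynomial $\sum c_mz^m$ is *denormalized Lorentzian* if $\sum c_mz^m/m!$ is Lorentzian [5]. We need three facts.

1. For every integer $M\ge0$, the polynomial part of $(z_0\cdots z_n)^M\prod_{i<j}\sum_{r\geq0}(z_i/z_j)^r$ is denormalized Lorentzian. Moreover, $u\mapsto K(s+u\mathbf 1_J)$ is log-concave for every interval $J$ [10, Propositions 13 and 11].
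2. Extracting the coefficient of a power of one variable preserves the class. Indeed, Lorentzian polynomials are closed under differentiation and under setting a variable to zero [5].
3. If $P$ is denormalized Lorentzian and $|m|=\deg P$, then [6, Theorem 5.10] gives
$$[z^m]P\ \ge\ \inf_{z>0}\frac{P(z)}{z^m}\ \prod_i\frac1{\mathrm e\,(m_i+1)}.$$

We apply the third fact only to a small set of variables, so that its loss is small.

**Lemma 2.2.** *Let $\mathcal F\subseteq[n]$, and let $F$ be a random integer flow such that:*

- *$\mathbb ES_k(F)\le3N$ for all $k$;*
- *$\mathbb ES_k(F)\le s_k+N^{-10}$ for $k\in\mathcal F$;*
- *with probability at least $1-N^{-11}$, we have $S_k(F)=s_k$ for all $k\notin\mathcal F$.*

*Then $H(F)\le\log K(s)+C(|\mathcal F|+1)\Lambda$.*

*Proof.* Intersect the event in the last hypothesis with $\{\max_kS_k(F)\le N^{14}\}$. The complement has probability $q\le2N^{-11}$, and $qn^2h(3N/q)=O(1)$. So conditioning on the intersection loses $O(1)$ entropy. Afterwards the mean heights on $\mathcal F$ are at most $s_k+N^{-9}$.

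Next, with probability $N^{-9}$, replace the flow by the flow on singletons with heights $s$ off $\mathcal F$ and $0$ on $\mathcal F$. This loses $O(1)$ entropy and makes all mean heights at most $s$. Finally, add independent integer variables in $[0,s_k]$ to the singletons $\{k\}\subseteq\mathcal F$ so that the means equal $s$. We obtain $F'$ with $H(F')\ge H(F)-C$, with heights at most $M=\lceil 2N^{14}\rceil$, and with heights exactly $s$ off $\mathcal F$.

The net flow of $F'$ is constant outside a set of at most $2|\mathcal F|$ vertices. In the polynomial of fact 1, extract the corresponding coefficients at all the other vertices, and call the result $P$. Let $m$ be the mean exponent vector contributed by $F'$ in the remaining variables. Then $m$ is integral, $m_i\le2M$, and $[z^m]P=K(s)$. Gibbs' inequality gives $\log P(z)\ge H(F')+\log z^m$ for all $z>0$. Now apply facts 2 and 3. ∎

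### 2.4. Interlacing partitions

Write $\omega\prec\nu$ if $\nu/\omega$ is a horizontal strip. The RSK correspondence for a staircase shape [11, §4.1] is a bijection between integer flows and sequences of partitions
$$\varnothing=\omega^0\prec\nu^1\succ\omega^1\prec\nu^2\succ\dots\prec\nu^n\succ\omega^n=\varnothing .\tag{2.3}$$
Here $\nu^k$ is the RSK shape of the matrix $(f_{[i,j]})_{i\le k\le j}$, and $\omega^k$ is that of $(f_{[i,j]})_{i\le k<j}$. In particular $|\nu^k|=S_k(f)$.

Let $\mathcal G_t$ be the bipartite graph of the relation $\omega\prec\nu$ between partitions $\omega$ of size at most $t$ and partitions $\nu$ of $t$. Let $M_t(\omega,\omega')$ count the common neighbors of $\omega$ and $\omega'$. The matrix $M_t$ is positive semidefinite.

We have $M_t(\omega,\omega')\ge1$ when $\omega'$ is $\omega$ with its first row deleted. So $\mathcal G_t$ is connected and $M_t^t(\omega,\varnothing)\ge1$. Let $c(t)$ be the largest eigenvalue of $M_t$, and let $(t^n)$ be the constant vector of length $n$. Then
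$$K(t^n)\le c(t)^n\le\operatorname{tr}M_t^n\le K(t^{n+2t}).\tag{2.4}$$
Also $K(t^{n-t})\le T(1^t,0^{n-t})\le K(t^n)$. Hence this $c(t)$ is the growth rate in Theorem 1.3.

## 3. The Cyclic Flow Polytope

Fix a large integer $Q$ and put
$$r=Q^4,\qquad R=Q^8,\qquad L=QR^2=Q^{17}.$$

### 3.1. Definition and properties

Consider the arcs $a$ of the cycle $\mathbb Z/L$ with $1\le|a|\le R$. For $\sigma\in\mathbb R_{\ge0}^L$, let $V(\sigma)$ be the volume of the polytope
$$\Big\{(u_a)_{|a|\ge2}\ :\ u_a\ge0,\quad \sum_{a\ni k}u_a\le\sigma_k\ \text{ for all }k\Big\}.$$
The singletons serve as slack variables. The function $V$ is invariant under rotation and homogeneous of degree $(R-1)L$. It is log-concave by the Brunn–Minkowski inequality.

Give each arc, including the singletons, an independent exponential weight of rate $|a|$. The resulting heights have density
$$p(\sigma)=R!^L\,V(\sigma)\,\mathrm e^{-\sum_k\sigma_k}.$$
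Averaging $\sigma$ over rotations does not decrease $p$. By homogeneity, $p$ is therefore largest at $(R-1)\mathbf 1$. Define $\kappa_Q$ by
$$\kappa_Q^L=\max p=p((R-1)\mathbf 1).$$
Conditioning on the weights of the non-singletons shows that $\kappa_Q\le1$.

For a non-negative integer vector $\sigma$, let $K_R(\sigma)$ count integer flows on $L$ consecutive sites with heights $\sigma$ that use only edges of length at most $R$. At most $R^2$ arcs contain a given site, and at most $R^2$ wrap around the cycle. Attaching unit cubes in one direction and rounding down in the other gives
$$K_R(\sigma)\le V(\sigma+R^2\mathbf 1),\qquad V(\sigma)\le K_R(\sigma)\,(\max_k\sigma_k)^{R^2}.\tag{3.1}$$

**Lemma 3.1.** *If positive weights $u_a$ on all arcs have heights at most $\sigma$, then*
$$\log p(\sigma)\ge\sum_a\big(1+\log(|a|u_a)\big)-\sum_k\sigma_k-\sum_k\log(\mathrm e\sigma_k).$$
*In particular $\kappa_Q\ge1/(\mathrm eR)$.*

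*Proof.* Let $\lambda>0$ minimize $\lambda\cdot\sigma-\sum_a\log\lambda(a)$. Independent exponential weights of rates $\lambda(a)$ then have mean heights $\sigma$. The density $q$ of these heights is log-concave, and
$$q(\sigma)=V(\sigma)\mathrm e^{-\lambda\cdot\sigma}\prod_a\lambda(a).$$
By Jensen's inequality, $\log q(\sigma)$ is at least minus the differential entropy of $q$. That entropy is at most $\sum_k\log(\mathrm e\sigma_k)$. Finally, use $\lambda\cdot\sigma\ge\sum_a\lambda(a)u_a$ and $\lambda(a)u_a-\log\lambda(a)\ge1+\log u_a$. For the last claim take $u_a=1/|a|$. ∎

The next lemma says that slowly varying perturbations of the mode cost little.

**Lemma 3.2.** *Let $\sigma=R\mathbf 1+z$, where $|z_k|\le Z$ and $1\le Z\le Q^2/4$. Let $o_k$ be the maximum of $|z_k-z_l|$ over sites $l$ at cyclic distance less than $r$ from $k$. Then*
$$\log p(\sigma)\ge L\log\kappa_Q-\sum_ko_k-CLZQ^{-2}\log R .$$

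*Proof.* Put $x=4Z/Q^2$ and $\zeta_k=(z_k+1)/x-1$. Then $|\zeta_k|\le Q^2=\sqrt r$, and
$$\sigma=(1-x)(R-1)\mathbf 1+x(R\mathbf 1+\zeta).$$
Define $|a|u_a=1+\min_{k\in a}\zeta_k/r$ for $|a|\le r$, and $|a|u_a=1$ for longer arcs. These weights have heights at most $R\mathbf 1+\zeta$. Since $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$,
$$\sum_a\log(|a|u_a)\ge\sum_k(\zeta_k-o_k/x)-L .$$
Lemma 3.1 gives $\log p(R\mathbf 1+\zeta)\ge-\sum_ko_k/x-CL\log R$. The result follows from the concavity of $\log p$ and from $\kappa_Q\le1$. ∎

### 3.2. Relation to the Kostant partition function

A **block** is an interval of $L$ sites. In this subsection $Q\ge\Lambda^2$.

**Proposition 3.3.** *Let $\lambda\in(0,\infty)^n$. Suppose there are $m$ disjoint blocks $B$ on which $\tau_B=\min_{k\in B}\lambda_k$ lies in $[N^{-2},1/L]$ and $\log(\lambda_k/\tau_B)\le1/(QR)$. Then*
$$\log K(s)\le\Phi_s(\lambda)+\sum_k\log\lambda_k+mL\log\kappa_Q+Cn\Lambda/Q .$$

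*Proof.* In (2.2), condition on all variables except the singletons outside the blocks and the edges of length at most $R$ inside a block. The conditional probability factors. A site $k$ outside the blocks contributes at most $1-\mathrm e^{-\lambda_k}\le\lambda_k$.

A block with $\tau=\tau_B$ contributes either zero or, for some $\sigma$,
$$K_R(\sigma)\,\mathrm e^{-\sum_k\lambda_k\sigma_k}\prod_{e\subseteq B,\ |e|\le R}(1-\mathrm e^{-\lambda(e)}).$$
The product is at most $\mathrm e^{L/Q}\tau^{RL-R^2}R!^L$. By (3.1) and homogeneity,
$$K_R(\sigma)\le\tau^{-(R-1)L}R!^{-L}\kappa_Q^L\exp\Big(\tau\sum_k\sigma_k+\tau R^2L\Big).$$
Since $\tau R^2\le1/Q$ and $R^2=L/Q$, the block contributes at most $(\kappa_Q\tau)^L\mathrm e^{CL\Lambda/Q}$. ∎

**Definition 3.4.** Let $B$ be a block at distance at least $R$ from both ends of $[n]$. It is **good** for a flow $f$, with parameter $\tau_B\in[N^{-2},1/L]$, if every edge $e$ meeting $B$ satisfies

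1. $\big|\tau_B|e|f_e-1\big|\le3/(QR)$ when $|e|\le R$;
2. $f_e\le b(\tau_B|e|/Q)$ when $|e|>R$.

The matching lower bound allows part of a random flow to be kept as it is. We will need this freedom in Section 5.

**Proposition 3.5.** *Let $I$ be an interval and $f$ a flow supported on the edges contained in $I$. Let $F^0$ be a random integer flow supported on the other edges, with $S(F^0)\le s$ and with equality outside $I$. Suppose that*
$$|S_k(f)+\mathbb ES_k(F^0)-s_k|\le N^{-10}\quad\text{for all }k.$$
*Suppose that $I$ contains $m\ge0$ disjoint blocks that are good for $f$, and that $\mathbb ES_k(F^0)\le N^{-13}$ on them. Then*
$$\log K(s)\ge H(F^0)+\mathcal H(f)+\sum_BL\log(\kappa_Q\tau_B)-C\Lambda(1+|I|-mL)-CmL\Lambda^2/Q .$$

*Proof.* We construct a random flow $F$ on the edges in $I$, independent of $F^0$. Call an edge *inner* if it has length at most $R$ and meets one of the blocks. On the other edges, let the $F_e$ be independent geometric variables with means $f_e$.

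For a site $k$ in a block $B$, with $\tau=\tau_B$, put
$$Y_k=\tau\sum_{e\ni k,\ |e|>R}(F_e-f_e),\qquad \sigma_k=s_k-\sum_{e\ni k,\ |e|>R}F_e .$$
Condition 1 gives $\tau\sigma_k=R-Y_k+O(1/Q)$.

Consider a signed sum $Y=\tau\sum\pm(F_e-f_e)$ over a set of edges of length greater than $R$ that meet $B$. Condition 2 and $g''(\theta)\le\theta^{-2}$ give
$$\log\mathbb E\,\mathrm e^{xY}\le2x^2Q^2\sum|e|^{-2}\qquad\text{for }|x|\le R/(2Q).$$
For $Y_k$, the last sum is at most $\Lambda$, and we take $x=\pm1/Q$. For $Y_k-Y_l$ with $k,l\in B$ and $|k-l|<r$, it is at most $2r/R=2Q^{-4}$, and we take $x=\pm Q$. A union bound gives an event $\mathcal E$ of probability at least $1-N^{-12}$ on which, in every block,
$$|Y_k|\le CQ\Lambda,\qquad|Y_k-Y_l|\le C\Lambda/Q\quad\text{for }|k-l|<r .$$

On $\mathcal E$, fill each block independently with a uniformly random one of the $K_R(\sigma)$ flows. Set the remaining inner edges to zero. Off $\mathcal E$, set all inner edges to zero. Then $F^0+F$ satisfies the hypotheses of Lemma 2.2 with $\mathcal F=I\setminus\bigcup B$, and its entropy is $H(F^0)+H(F)$. It remains to bound $H(F)$.

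On $\mathcal E$, Lemma 3.2 applies to $\tau\sigma$ with $Z=CQ\Lambda$. Within distance $r$ of the ends of $B$ we use the trivial bound $o_k\le2Z$. This gives $\log p(\tau\sigma)\ge L\log\kappa_Q-CL\Lambda^2/Q$. By (3.1) and homogeneity,
$$\log K_R(\sigma)\ge L\log(\kappa_Q\tau)+L\sum_{j=1}^R\big(1-\log(j\tau)\big)-\sum_{k\in B}Y_k-CL\Lambda^2/Q .\tag{3.2}$$
We integrate this over $\mathcal E$. Since $\mathbb EY_k=0$ and $\operatorname{Var}Y_k\le Q^2\Lambda$, we have $\mathbb E[Y_k\mathbf 1_{\mathcal E}]=O(1/Q)$. The effect of the factor $\mathbb P(\mathcal E)$ on the other terms is absorbed in the error.

Exactly $L+j-1$ edges of length $j\le R$ meet $B$. As $h(y)=1+\log y+O(1/y)$, each of them has $h(f_e)=1-\log(j\tau)+O(1/(QR))$. So the second term in (3.2) equals the sum of $h(f_e)$ over the inner edges meeting $B$, up to $O(L\Lambda/Q)$. Adding the entropy of the geometric variables, we obtain
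$$H(F)\ge\mathcal H(f)+\sum_BL\log(\kappa_Q\tau_B)-CmL\Lambda^2/Q.\qquad∎$$

## 4. Application to General Hook Sum Vectors

### 4.1. Finding good blocks

**Lemma 4.1.** *Suppose $\Lambda^2\le Q\le\varepsilon(s)^{-1/35}$. All but $O(n\Lambda^2/Q)$ sites can be covered by disjoint blocks that satisfy the hypothesis of Proposition 3.3 for $\lambda^*$ and are good for $f^*$ with the same $\tau_B$. Consequently*
$$\log K(s)=\Phi_s(\lambda^*)+\sum_k\log(\kappa_Q\lambda_k^*)+O(n\Lambda^3/Q).\tag{4.1}$$

*Proof.* Write $\lambda=\lambda^*$. Call a site $k$ *tame* if $\lambda(e)\ge3\lambda_k|e|/Q$ for all $e\ni k$. If $k$ is not tame, there is an edge $e'$ with endpoint $k$, whose length $j$ is a power of two, such that $\lambda_k/\lambda(e')\ge Q/(12j)$.

Fix $j$, and suppose $k$ is the left endpoint; the other case is symmetric. Cut $[n]$ into at most $2n/j$ intervals of length at most $j$. On each such interval $[i,i']$, Lemma 2.1 gives
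$$\sum_{k=i}^{i'}\frac{\lambda_k}{\lambda([k,i'])}\le1+\log\frac{\lambda([i,i'])}{\lambda_{i'}}\le C\Lambda .$$
Since $[k,i']\subseteq e'$, there are $O(n\Lambda/Q)$ such sites for each $j$. Hence $O(n\Lambda^2/Q)$ sites are not tame.

Cut $[n]$ into consecutive blocks and a remainder. Keep a block $B$ if it contains a tame site, it has two neighboring blocks, and on the union of these three blocks $\lambda_k\le1/L$ and $\log\lambda_k$ has total variation at most $1/(QR)$. The number of sites discarded is
$$O\big(L+n\varepsilon(s)L^2+n\Lambda^2/Q\big)=O(n\Lambda^2/Q),$$
where we used $1/n\le\varepsilon(s)\le Q^{-35}$.

A kept block clearly satisfies the hypothesis of Proposition 3.3 and condition 1 of Definition 3.4. Condition 2 is also clear for edges inside the three blocks. Any other edge $e$ meeting $B$ contains a neighboring block. Therefore
$$3\lambda(e)\ge\lambda(e\cup B)\ge3\tau_B|e|/Q,$$
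and condition 2 holds for it too.

Now apply Propositions 3.3 and 3.5, the latter with $I=[n]$ and $F^0=0$. Since $\log(\kappa_Q\lambda_k)=O(\Lambda)$ at each discarded site, we get (4.1). ∎

### 4.2. The staircase case

**Lemma 4.2.** *We have $\log\kappa_Q=\log\kappa+O(Q^{-1}\log^3Q)$.*

*Proof.* Take $\alpha=(1,2,\dots,n)$. Zeilberger [20] proved that $T(\alpha)$ is the product $C_1\cdots C_n$ of Catalan numbers. We compute the other terms of (4.1).

In the variables $y_i=\exp(-\lambda([i+1,n]))$, for $0\le i<n$,
$$\mathrm e^{-\Phi_s(\lambda)}=\prod_iy_i(1-y_i)\prod_{i<j}(y_j-y_i).$$
By Stieltjes' theorem, this is largest when the numbers $1-2y_i$ are the zeros of the Jacobi polynomial $P_n^{(1,1)}$ [19, Theorem 6.7.1]. The maximum is the largest Vandermonde product of $n+2$ points in $[0,1]$, which is known exactly [18], [19, §6.71]. Writing $E_n=\min\Phi_s$, that evaluation says
$$\mathrm e^{-2(E_n-E_{n-1})}=\frac{(n+2)^{n+2}\,n^n}{4^{n+1}(2n+1)^{2n+1}}=\frac{\mathrm e\,n}{8\cdot16^n}\big(1+O(1/n)\big).$$
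Since $C_n=4^n\pi^{-1/2}n^{-3/2}(1+O(1/n))$, summation gives
$$\log K(s)-E_n=n\log\frac{\mathrm e^{3/2}}{n\sqrt{8\pi}}+O(\log n)=n\log\frac{\kappa\pi}{n}+O(\log n).\tag{4.2}$$

Write $y_i=\sin^2(\phi_i/2)$ at the maximum. By [19, (4.24.2)], the $\phi_i$ are the zeros in $(0,\pi)$ of a solution of
$$u''+\Big(\big(n+\tfrac32\big)^2-\frac{3}{4\sin^2\phi}\Big)u=0 .$$
By Sturm comparison, all but $O(\sqrt n)$ of them lie in $[n^{-1/2},\pi-n^{-1/2}]$, where their spacing is $(\pi/n)(1+O(1/n))$. In this range
$$\lambda_k^*=\frac\pi n\cot\frac{\phi_k}2\,\big(1+O(n^{-1/2})\big).$$
Hence $\varepsilon(s)=O(n^{-1/2})$. Using $\int_0^\pi\log\cot(\phi/2)\,d\phi=0$, and Lemma 2.1 for the exceptional sites, we also get
$$\sum_k\log\lambda^*_k=n\log(\pi/n)+O(\sqrt n\log n).$$
Comparing (4.1) with (4.2) for $n=Q^{80}$ proves the lemma. ∎

### 4.3. The general case

*Proof of Theorem 1.4.* Take $N=n+2\|s\|$, which we may assume is large, and $Q=\lfloor\varepsilon(s)^{-1/35}\rfloor$. If $Q\ge\Lambda^2$, the formula follows from Lemmas 4.1 and 4.2. Otherwise we only need an error $O(n\Lambda)$. This follows from (2.2), Lemma 2.1, and Proposition 3.5 with $m=0$, in which $Q$ plays no role.

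Now let the weight be dominant. This means that $s$ is concave when extended by $s_0=s_{n+1}=0$. Write $\lambda=\lambda^*$. By Lemma 2.1,
$$\sum_ks_k\lambda_k\le\sum_e\mathrm e^{-\lambda(e)/2}\le Cn\sqrt{\|s\|}.$$
By concavity, all but $O(n\|s\|^{-1/4})$ sites have $s_k\ge\|s\|^{3/4}$. So $\sum_k\min(1,\lambda_k)=O(n\|s\|^{-1/4})$.

For the other sum in $\varepsilon(s)$ we compare $\lambda$ with its translates, as in Nirenberg's method of difference quotients. With $x=1/\|s\|$, put
$$\lambda^+=(\lambda_2,\dots,\lambda_n,x),\qquad\lambda^-=(x,\lambda_1,\dots,\lambda_{n-1}).$$
Since $g$ is positive and decreasing,
$$\sum_eg(\lambda^+(e))-\sum_eg(\lambda(e))\le g(x)+\sum_{e\ni n}g(\lambda(e))-\sum_{e\ni1}g(\lambda(e)).$$
The mirror inequality holds for $\lambda^-$. Adding the two gives
$$\Phi_s(\lambda^+)+\Phi_s(\lambda^-)-2\Phi_s(\lambda)\le2g(x)+2+\sum_k\lambda_k(s_{k-1}-2s_k+s_{k+1})\le C\Lambda .$$
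Since $\nabla\Phi_s(\lambda)=0$, the left side is a sum over edges of non-negative Taylor remainders of $g$. Keeping only the singletons gives
$$\sum_{k<n}(\lambda_{k+1}-\lambda_k)\big(b(\lambda_k)-b(\lambda_{k+1})\big)\le C\Lambda.$$
When $\lambda_k,\lambda_{k+1}\le1$, the $k$th term is at least $C^{-1}\log^2(\lambda_{k+1}/\lambda_k)$. The Cauchy–Schwarz inequality now gives the bound on $\varepsilon(s)$. ∎

**Corollary 4.3.** *Let $f$ be a flow with positive integer heights $s'$, where $\|s'\|\le2\|s\|$. Suppose that $f=f^*$ on every edge not contained in an interval $J$. Then, with $N=n+2\|s\|$,*
$$\log K(s')-\log K(s)\ge\mathcal H(f)-\mathcal H(f^*)-C|J|\Lambda-Cn\,\varepsilon(s)^{1/35}\Lambda^3 .$$

*Proof.* Among the blocks used in the preceding proof, those disjoint from $J$ are also good for $f$. Apply Proposition 3.5 to $s'$ with these blocks, and subtract the formula for $\log K(s)$. ∎

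### 4.4. The hook sums $(1^t,0^{n-t})$

Let $G(\tau)=\sum_{j\ge1}g(j\tau)$. Let $\tau_t$ minimize $t\tau+G(\tau)$, so that $\sum_jjb(j\tau_t)=t$. The transformation law of the Dedekind eta function reads
$$G(\tau)=\frac{\pi^2}{6\tau}+\frac12\log\frac\tau{2\pi}-\frac\tau{24}+G(4\pi^2/\tau).$$
It gives
$$\tau_t=\frac\pi{\sqrt{6t}}+O(1/t),\qquad t\tau_t+G(\tau_t)+\log(\kappa\tau_t)=\log c_0(t)+O(t^{-1/2}).\tag{4.3}$$

*Proof of Theorem 1.3.* Let $t$ be large, let $t^3\le n\le2t^3$, and take $s=(t^n)$ and $Q=\lfloor t^{1/40}\rfloor$. The constant vector $\lambda=\tau_t\mathbf 1$ satisfies $\Phi_s(\lambda)\le n(t\tau_t+G(\tau_t))$.

The flow $b(\tau_t|e|)$ has heights at most $t$. Add mass on singletons to obtain a flow $f$ with heights exactly $t$. At distance at least $t$ from the ends, the added mass is $O(\mathrm e^{-\sqrt t})$, so blocks there are good with parameter $\tau_t$. Also $\mathcal H(f)\ge(n-t)(t\tau_t+G(\tau_t))-C$.

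Propositions 3.3 and 3.5, Lemma 4.2 and (4.3) now give
$$\log K(t^n)=n\big(\log c_0(t)+O(t^{-1/41})\big).$$
The theorem follows from (2.4) with $n=t^3$. ∎

## 5. Tesler Matrices Near the Last Row

The error in Theorem 1.4 is far too large to survive taking the ratio of consecutive terms. We therefore localize the estimates.

From now on $n$ is large, $s=(1,2,\dots,n)$, $N=3n$ and $\tau=\tau_n$. Put
$$\eta=\frac1{2000},\qquad W=\lfloor n^{1/2+\eta}\rfloor,\qquad D=\lceil\sqrt n\log^2n\rceil,\qquad D'=\lceil D\log^2n\rceil+D .$$
An edge is **short** if its length is at most $D$, and **long** otherwise. A quantity is **negligible** if it tends to zero faster than every power of $1/n$. Let $F$ be a uniformly random integer flow with heights $s$, and let $\bar f=\mathbb EF$.

### 5.1. Changing the heights by one

**Lemma 5.1.** *Let $J=[i,j]\subseteq[n-10W,n]$ with $|J|\ge\sqrt n$, and put $w=\lfloor n^{1/2-2\eta}\rfloor$. Let $J^-=[i+w,j-w]$ if $j<n$, and $J^-=[i+w,n]$ if $j=n$. Then*
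$$(1-n^{-1/4})\lambda^*(J^-)-Cn^{-\eta}\le\log\frac{K(s+\mathbf 1_J)}{K(s)}\le\log\frac{K(s)}{K(s-\mathbf 1_J)}.$$
*If $j=n$, the last quantity is at most $(1+n^{-1/4})\lambda^*(J^+)+Cn^{-\eta}$, where $J^+=[i-w,n]$.*

*Proof.* The middle inequality is log-concavity. For the first, choose a random interval $J'$ between $J^-$ and $J$. Each endpoint that can move is uniform among $w$ positions, independently of the other. Cut the edges of $f^*$ at the ends of $J'$ and average:
$$u_e=\mathbb E\sum_{e':\ e'\cap J'=e}f^*_{e'}.$$
Then $S_k(u)=k\,\mathbb P(k\in J')$. By Lemma 2.1 and the inequality $b(\theta+x)\le \mathrm e^{-x}b(\theta)$,
$$u_e\le(1+C\sqrt n/w)^2f_e^*\le Cn^{4\eta}f_e^* .$$

Let $U=\lfloor n^{1-12\eta}\rfloor$. The flow $f^*+(U/n)u$ has heights at most $s+U\mathbf 1_J$. We reach equality by adding mass on singletons in $J$, which can only increase $\mathcal H$. Call the result $f$.

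Expand $\mathcal H(f^*+(U/n)u)$ by Taylor's formula. The linear term is
$$\frac Un\sum_k\lambda_k^*S_k(u)\ge U(1-n^{-1/4})\lambda^*(J^-).$$
Since $h''(y)=-1/(y(1+y))$, the absolute value of the remainder is at most
$$C\Big(\frac Un\Big)^2n^{8\eta}\sum_{e\subseteq J}\mathrm e^{-\lambda^*(e)}\le C\Big(\frac Un\Big)^2n^{8\eta}\,W\sqrt n\le CUn^{-\eta}.$$
The weight is dominant, so $\varepsilon(s)=O(n^{-1/4})$. The error in Corollary 4.3 is therefore $O(n^{1-1/141})=O(Un^{-\eta})$. Hence
$$\frac1U\log\frac{K(s+U\mathbf 1_J)}{K(s)}\ge(1-n^{-1/4})\lambda^*(J^-)-Cn^{-\eta}.$$
By log-concavity the same bound holds with $1$ in place of $U$.

For the last claim, choose $J'$ between $J$ and $J^+$ and use $f^*-Uu/(n-11W)$. This flow is at least $f^*/2$ and has heights at most $s-U\mathbf 1_J$. The same estimates apply on $J^+$. ∎

**Corollary 5.2.** *If a long edge $e$ meets $[n-9W,n]$, then $f_e^*$ and $\bar f_e$ are negligible.*

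*Proof.* For $f^*$, use Lemma 2.1. For $\bar f$, choose an interval $J\subseteq e\cap[n-10W,n]$ of length $D$. Then
$$\bar f_e\le n\,\mathbb P(F_e\ge1)=n\,\frac{K(s-\mathbf 1_e)}{K(s)}\le n\,\frac{K(s-\mathbf 1_J)}{K(s)},$$
which is negligible by Lemmas 5.1 and 2.1. ∎

### 5.2. A local entropy estimate

We measure the distance from the homogeneous flow $f_e^0=b(\tau|e|)$ by the convex functions
$$\beta_e(y)=\tau|e|y+g(\tau|e|)-h(y).$$
Both $\beta_e$ and $\beta_e'$ vanish at $f_e^0$, and $\beta_e''(y)=1/(y(1+y))$. It follows that
$$\begin{aligned}\beta_e((1+x)f_e^0)&\le Cx^2&&\text{for }|x|\le\tfrac12,\\ \beta_e(f_e^0+y)&\le\beta_{e'}(f^0_{e'}+y)&&\text{for }e\subseteq e'\text{ and }y\ge-f^0_{e'}.\end{aligned}\tag{5.1}$$

On short edges $e=[i,j]$, put $f_e^1=f_e^0\cdot(i+j)/(2n)$. Set $f^1=0$ on long edges. By symmetry, $S_k(f^1)-k$ is negligible for $k\in[n-9W,n-W]$.

Let $J\subseteq[n-8W,n-2W]$ be an interval, and let $I$ be $J$ extended by $D'$ sites on each side. Put $\gamma=1/(2D)$. For short edges at distance at most $D\log^2n$ from $J$, put $\chi_e=(1+\gamma)^{-\operatorname{dist}(e,J)}$. Put $\chi_e=0$ for all other edges. The next lemma plays the role of Caccioppoli's inequality in elliptic regularity.

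**Lemma 5.3.** *Let $f$ be $\bar f$ or $f^*$. There is a flow $f'$ that equals $f$ where $\chi_e=0$, equals $f^1$ on short edges meeting $J$, has heights negligibly different from $s$, and satisfies*
$$\sum_{e\subseteq I}\beta_e(f'_e)\le\sum_{e\subseteq I}(1-\chi_e)\beta_e(f_e)+\frac12\sum_{e\not\subseteq J}\chi_e\beta_e(f_e)+Cn^{1/4}.\tag{5.2}$$

*Proof.* Let $d=f-f^1$ on short edges and $d=0$ on long ones. By Corollary 5.2, $S_k(d)$ is negligible on $I$.

If $e$ is disjoint from $J$, let $X(e)$ be the set of short edges obtained by strictly extending $e$ on the side facing $J$. Otherwise let $X(e)=\varnothing$. Define
$$f_e'=(1-\chi_e)f_e+\chi_e\Big(f_e^1+\gamma\sum_{e'\in X(e)}d_{e'}\Big).$$

The heights on $J$ are correct up to a negligible error. Let $k\in I$ lie to the left of $J$; the other side is symmetric. For short edges $[i,l]\ni k$, the value $\chi_{[i,l]}$ depends only on $l$, and we call it $\chi(l)$. Put $t_{i,l}=\sum_{l'>l}d_{[i,l']}$. Then
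$$(f-f')_{[i,l]}=\chi(l)\,t_{i,l-1}-\chi(l+1)\,t_{i,l},$$
apart from a negligible error where $\chi$ is cut off. Summing over $i\le k\le l$ gives $\chi(k)S_k(d)$, which is negligible.

Now let $\chi_e>0$. Since $\gamma|X(e)|\le\frac12$, the number
$$f_e^1+\gamma\sum_{e'\in X(e)}d_{e'}-f_e^0$$
is a convex combination of the numbers $f_{e'}-f_{e'}^0$, each with weight $\gamma$, and one number of size $O(W/n)f_e^0$. All of these are at least $-f_e^0$, so $f_e'\ge0$. Convexity and (5.1) give
$$\beta_e(f_e')\le(1-\chi_e)\beta_e(f_e)+\gamma\chi_e\sum_{e'\in X(e)}\beta_{e'}(f_{e'})+CW^2/n^2 .$$
If $e'\in X(e)$, then $e'\not\subseteq J$ and $\chi_e\le\chi_{e'}$. Each $e'$ lies in $X(e)$ for at most $D$ edges $e$. Summing over the $O(DW)$ edges with $\chi_e>0$ gives (5.2). ∎

Let $F_I$ be the restriction of $F$ to the edges contained in $I$. Let $\mathbb P_I$ be the law of independent geometric variables with means $f_e^0$ on those edges. Put
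$$\mathcal D=\mathrm{KL}(F_I\,\|\,\mathbb P_I)=\sum_{e\subseteq I}\big(\tau|e|\bar f_e+g(\tau|e|)\big)-H(F_I).$$

**Proposition 5.4.** *For $f\in\{\bar f,f^*\}$ and every $J$ as above,*
$$\sum_{e\text{ short},\ e\cap J\ne\varnothing}\beta_e(f_e)\le C(|J|+D')\log n.\tag{5.3}$$
*For $J=[n-6W,n-4W]$,*
$$\mathcal D\le-|J|\log(\kappa\tau)+C\sqrt n\log^5n.\tag{5.4}$$

*Proof.* The sums $\sum_{e\subseteq I}|e|f_e$ and $\sum_{e\subseteq I}|e|f'_e$ differ negligibly, because the heights of $f$ and $f'$ do.

First let $f=\bar f$. Apply Proposition 3.5 to $F^0=F-F_I$ and the restriction of $f'$ to $I$, using $m$ good blocks in $J$ with parameter $\tau$. By Corollary 5.2, $\mathbb ES_k(F^0)$ is negligible on $J$. Since $\log K(s)=H(F)\le H(F^0)+H(F_I)$, we obtain
$$\sum_{e\subseteq I}\beta_e(\bar f_e)\le\mathcal D\le\sum_{e\subseteq I}\beta_e(f_e')-mL\log(\kappa_Q\tau)+C\Lambda(1+|I|-mL)+\frac{CmL\Lambda^2}Q.\tag{5.5}$$
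With $m=0$ this says $\sum_{e\subseteq I}\beta_e(f_e)\le\sum_{e\subseteq I}\beta_e(f_e')+C|I|\Lambda$. The same inequality holds for $f=f^*$, by (2.1) with $\lambda=\lambda^*$. In both cases (5.2) gives $\frac12\sum_e\chi_e\beta_e(f_e)\le C|I|\Lambda$. This proves (5.3).

Now take $J=[n-6W,n-4W]$ and $f=\bar f$. On the right side of (5.2), short edges inside $J$ do not contribute, and long edges contribute negligibly. Every remaining edge meets one of the two components of $I\setminus J$. Applying (5.3) to these components gives
$$\sum_{e\subseteq I}\beta_e(f_e')\le CD'\log n .$$

Take $Q=\lfloor n^{1/40}\rfloor$ and tile $J$ by blocks, leaving fewer than $L$ sites. These blocks are good for $f'$ with parameter $\tau$. On short edges this follows from the formula for $f^1$. On long edges in $I$, the value $f_e'$ is negligible while $\tau|e|/Q\le1$. Now (5.5) and Lemma 4.2 give (5.4). ∎

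### 5.3. The boundary constant

The constant $\ell$ comes from an integral equation on the half-line, which we solve by the Wiener–Hopf method.

**Lemma 5.5.** *There is a decreasing function $\varrho\ge1$ on $(0,\infty)$ such that*
$$\int_0^\infty g(|y-u|)\varrho(u)\,du=\frac{\pi^2}3\quad(y>0),\qquad\int_0^\infty(\varrho-1)=\ell .$$
*Moreover $\varrho(y)=O(y^{-1/2})$ for $y\le1$, and $\varrho(y)=1+O(\mathrm e^{-y})$ for $y\ge1$.*

*Proof.* Put $\xi_0=0$ and
$$\mathcal R(z)=\frac1z\prod_{m\ge1}\frac{1+z/m}{1+z/\xi_m}.$$
Since $\xi_m<m+\frac12$, we have $\mathcal R(z)=O(z^{-1/2})$ as $z\to+\infty$. Zeros and poles interlace, so each partial product has a partial fraction expansion with positive residues. In the limit,
$$\mathcal R(z)=\sum_{j\ge0}\frac{A_j}{z+\xi_j},\qquad A_0=1,\quad A_j>0.$$
There is no constant term because $\mathcal R(+\infty)=0$.

Put $\varrho(y)=\sum_jA_j\mathrm e^{-\xi_jy}$, whose Laplace transform is $\mathcal R$. The expansion $\mathcal R(z)=1/z+\ell+O(z)$ gives $\int(\varrho-1)=\ell$. The two bounds follow from $y\varrho(y)\le \mathrm e\,\mathcal R(1/y)$ and $\xi_1>1$.

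Now $g(|y|)=\sum_{m\geq1}\mathrm e^{-m|y|}/m$, and
$$\int_0^\infty \mathrm e^{-m|y-u|}\varrho(u)\,du=\sum_j\frac{2mA_j\mathrm e^{-\xi_jy}}{m^2-\xi_j^2}+\mathrm e^{-my}\,\mathcal R(-m).$$
The last term vanishes. Divide by $m$ and sum over $m$. The double sum converges absolutely, since $\xi_j\in(j+\frac14,j+\frac12)$ for $j\ge1$. Finally,
$$\sum_{m\ge1}\frac2{m^2-\xi^2}=\frac{1-\pi\xi\cot\pi\xi}{\xi^2}$$
equals $\pi^2/3$ at $\xi_0$ and vanishes at every other $\xi_j$. ∎

**Proposition 5.6.** *Let $y_j=\lambda^*([j+1,n])$ for $0\le j<n$, and $y_n=0$. Uniformly for $j\in[n-7W,n-3W]$,*
$$y_j=\tau(n-j)-\ell+O(n^{-1/10}).$$

*Proof.* We first show that these points are nearly equally spaced. Let $e\subseteq[n-7W,n-3W]$ have length between $\sqrt n$ and $3\sqrt n$. Consider the edges obtained by extending each end of $e$ by at most $n^{3/8}$. By (5.3), one of them, say $e'$, has $\beta_{e'}(f^*_{e'})\le Cn^{\eta-1/4}\log n$. Since $\tau|e'|$ is of order one, this gives $\lambda^*(e')=\tau|e'|+O(n^{\eta-1/8})$.

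The same argument applies when we shrink $e$. By monotonicity, $\lambda^*(e)=\tau|e|+O(n^{\eta-1/8})$. Put $Y=y_{n-5W}$ and $\ell'=5W\tau-Y$. Adding $O(n^\eta)$ such estimates gives
$$y_j=\tau(n-j)-\ell'+O(n^{-1/9})\qquad\text{for }j\in[n-7W,n-3W].\tag{5.6}$$
In particular $Y\ge n^\eta$. It remains to compute $\ell'$.

We next show that the potential $\mathcal U(y)=\sum_{j=0}^ng(|y-y_j|)$ is nearly linear, by the usual argument for Fekete points. We have
$$\Phi_s(\lambda^*)=\sum_{j<n}y_j+\sum_{i<j}g(|y_i-y_j|),$$
and this expression is symmetric in $y_0,\dots,y_{n-1}$. So moving any one of these points to any $y>0$ cannot decrease it. Hence
$$y+\mathcal U(y)\ge\mu:=\max_{i<n}\Big(y_i+\sum_{j\ne i}g(|y_i-y_j|)\Big).$$

On an interval $(y_{i+1},y_i)$, remove the terms $j=i$ and $j=i+1$ from $y+\mathcal U(y)$. If $i+1<n$, what remains is convex and at most $\mu$ at both ends. If $i+1=n$, it is increasing and at most $\mu$ at $y_i$. Therefore
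$$0\le y+\mathcal U(y)-\mu\le2g\big(\min_j|y-y_j|\big)\qquad\text{for }0<y<y_0.\tag{5.7}$$
The right side is $O(\log n)$ except within distance $n^{-2}$ of the points $y_j$. By Hölder's inequality, that exceptional set contributes $O(1)$ to the integral against $\varrho$.

Let $\Psi(u)=\int_u^\infty g(|v|)\,dv$. This function is decreasing, decays exponentially at $+\infty$, and satisfies $\Psi(u)+\Psi(-u)=\pi^2/3$. For $x\in\{Y-1,Y\}$, comparison with an integral gives
$$\sum_j\Psi(y_j-x)=\frac{\pi^2}{3\tau}\big(x+\ell'+O(n^{-1/9})\big).\tag{5.8}$$
Here we used (5.6) in its range. Outside that range, each term differs negligibly from $0$ or $\pi^2/3$.

The difference of the two sums in (5.8) is $\int_{Y-1}^Y\mathcal U$. So (5.7) gives
$$\mu-Y=\frac{\pi^2}{3\tau}\big(1+O(n^{-1/9})\big).$$
Lemma 5.5 and (5.8) give
$$\int_0^Y\mathcal U\varrho=\sum_j\Big(\frac{\pi^2}3-\Psi(Y-y_j)\Big)+O(1)=\frac{\pi^2}{3\tau}\big(Y+\ell'+O(n^{-1/9})\big).$$
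By (5.7), this integral is at least $(\mu-Y)Y$. Since $Y+\ell'=5W\tau$, we get $Y=O(n^\eta)$. Using both sides of (5.7), the integral also equals
$$(\mu-Y)(Y+\ell)+O(Y^2+Y\log n).$$
Comparing the two expressions gives $\ell'=\ell+O(n^{\eta-1/9})$. ∎

## 6. The Ratio of Consecutive Terms

### 6.1. Inserting and deleting a step

Let $\mathcal G$ be a finite connected bipartite graph with parts $\mathcal X$ and $\mathcal Y$. Let $M$ be the matrix counting common neighbors of vertices in $\mathcal Y$, and let $c$ be its largest eigenvalue. The next lemma compares a random walk with the walk of maximal entropy, which goes back to Shannon and Parry (see [4]).

**Lemma 6.1.** *Let $k\in\{1,2\}$, and let $\Gamma$ be a set of walks $\Omega=(y_0,x_1,y_1,\dots,x_k,y_k)$ in $\mathcal G$ with $y_i\in\mathcal Y$. Let $\psi,\varphi\ge0$ be functions on $\mathcal Y$ such that*
$$Z=\sum_{\Omega\in\Gamma}\psi(y_0)\varphi(y_k)>0.$$
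*Choose $\Omega\in\Gamma$ with probability $\psi(y_0)\varphi(y_k)/Z$, and define its deficit by*
$$\Delta=2k\log c-H(\Omega\mid y_0)-H(\Omega\mid y_k).$$
*Then $\Delta\ge0$ and*
$$\langle\psi,M^{k\pm1}\varphi\rangle\ge(1-C\Delta^{1/4})\,c^{\pm1}Z.$$

*Proof.* Let $v$ be the positive eigenvector of the adjacency matrix of $\mathcal G$, with eigenvalue $\sqrt c$. Let $P$ be the Markov chain that moves from $a$ to a neighbor $a'$ with probability $v(a')/(\sqrt c\,v(a))$.

Let $\mu$ be the law of $\Omega$. Let $\mu^\to$ be the law obtained by running $P$ from the $\mu$-distribution of $y_0$. Define $\mu^\leftarrow$ by running $P$ in the other direction, from the $\mu$-distribution of $y_k$. Given its starting point, a walk has probability $c^{-k}v(y_k)/v(y_0)$ under $\mu^\to$, and $c^{-k}v(y_0)/v(y_k)$ under $\mu^\leftarrow$. The factors involving $v$ cancel, so
$$\mathrm{KL}(\mu\|\mu^\to)+\mathrm{KL}(\mu\|\mu^\leftarrow)=\Delta .$$
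Thus $\Delta\geq0$. By Pinsker's inequality, the three laws are within $O(\sqrt\Delta)$ of one another in total variation. We may assume $\Delta$ is small.

From here on we work under $\mu^\to$, continued for two further steps. For random variables, write $U\approx U'$ if $U/U'=1+O(\Delta^{1/4})$ with probability $1-O(\Delta^{1/4})$. On $\Gamma$, the density of $\mu$ with respect to $\mu^\to$ is $\tilde\psi(y_0)\tilde\varphi(y_k)$, where
$$\tilde\psi(y)=\frac{c^k\psi(y)v(y)}{Z\,\mu(y_0=y)},\qquad\tilde\varphi(y)=\frac{\varphi(y)}{v(y)}.$$
By Markov's inequality, $\tilde\psi(y_0)\tilde\varphi(y_k)\approx1$.

Let $y'$ be a second, conditionally independent step of $P$ from $x_k$. The pair $(y_0,y')$ has the same law as $(y_0,y_k)$. Hence $\tilde\varphi(y')\approx\tilde\varphi(y_k)$.

Under $\mu^\leftarrow$, the vertex $y_{k-1}$ is generated from $(x_k,y_k)$ in exactly the way that $y'$ is. So the laws of $(y',y_k)$ and $(y_{k-1},y_k)$ are within $O(\sqrt\Delta)$. This has two consequences. First, $\tilde\varphi(y_{k-1})\approx\tilde\varphi(y_k)$. Second, the laws of $y_{k-1}$ and $y_k$ are within $O(\sqrt\Delta)$. By the Markov property, so are the laws of $(y_{k-1},y_k)$ and $(y_k,y_{k+1})$. Hence also $\tilde\varphi(y_k)\approx\tilde\varphi(y_{k+1})$.

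For $j=k\pm1$ we therefore have $\tilde\psi(y_0)\tilde\varphi(y_j)\approx1$. This variable is non-negative, so
$$1-C\Delta^{1/4}\le\mathbb E\,\tilde\psi(y_0)\tilde\varphi(y_j)\le c^{k-j}\langle\psi,M^j\varphi\rangle/Z.\qquad∎$$

Now let (2.3) be the sequence of partitions attached to the random flow $F$. It is a Markov chain. The triple $(\omega^{t-1},\nu^t,\omega^t)$ is a random walk in $\mathcal G_t$ of the kind in Lemma 6.1, where $\psi$ and $\varphi$ count its completions to the left and to the right. Let $\Delta_t\ge0$ be its deficit.

**Lemma 6.2.** *There is $t\in[n-6W,n-4W-1]$ with $\Delta_t+\Delta_{t+1}\le n^{-\eta/2}$.*

*Proof.* Let $J=[i,j]=[n-6W,n-4W]$, and let $I$ be as in Section 5.2. Put $\Pi=(\omega^{i-1},\nu^i,\dots,\nu^j,\omega^j)$. Let $\Pi'$ be the same segment computed from $F_I$, regarded as a flow on $I$. The two agree unless a long edge meeting $J$ is occupied. By Corollary 5.2 and Fano's inequality, $H(\Pi)\ge H(\Pi')-C$.

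Under $\mathbb P_I$, a sequence of partitions has probability proportional to $\exp(-\tau\sum_k|\nu^k|)$. This is a Schur process [16]. On $m$ sites its normalizing constant is
$$Z_m=\exp\sum_{l=1}^m(m-l+1)g(l\tau).$$
Let $q(\omega)$ be the total weight of the sequences on $D'$ sites that run from $\varnothing$ to $\omega$. Reflection gives $\sum_\omega q(\omega)^2=Z_{2D'}$. So a given segment over $J$ has $\mathbb P_I$-probability
$$\frac{q(\omega^{i-1})q(\omega^j)}{Z_{2D'+|J|}}\,\mathrm e^{-\tau\sum_{k\in J}|\nu^k|}\le\frac{Z_{2D'}}{Z_{2D'+|J|}}\,\mathrm e^{-\tau\sum_{k\in J}|\nu^k|}\le C\exp\Big(-\sum_{k\in J}\big(\tau|\nu^k|+G(\tau)\big)\Big).$$

The relative entropy of $\Pi'$ with respect to this law is at most $\mathcal D$. Also $\mathbb ES_k(F_I)$ is negligibly different from $k$ on $J$. Hence (5.4) gives
$$H(\Pi)\ge\sum_{k\in J}\big(k\tau+G(\tau)+\log(\kappa\tau)\big)-C\sqrt n\log^5n.$$
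For $k\in J$ we have $k\tau+G(\tau)\ge k\tau_k+G(\tau_k)$ and $\log\tau=\log\tau_k+O(W/n)$. By (4.3) and Theorem 1.3,
$$H(\Pi)\ge\sum_{k\in J}\log c(k)-C\sqrt n\log^5n.$$

A random partition of size at most $n$ has entropy $O(\sqrt n)$. The chain rule, applied in both directions, now gives
$$\sum_{t\in J}\Delta_t=2\sum_{t\in J}\log c(t)-2H(\Pi)+H(\omega^{i-1})+H(\omega^j)\le C\sqrt n\log^5n .$$
Since $|J|\ge n^{1/2+\eta}$, the lemma follows by averaging. ∎

### 6.2. Proof of the main theorem

*Proof of Theorem 1.1.* Take $t$ from Lemma 6.2, and put $\delta=\eta/8$.

Apply Lemma 6.1 with $k=1$ to $(\omega^{t-1},\nu^t,\omega^t)$, inserting a step. This gives
$$K(1,\dots,t-1,t,t,t+1,\dots,n)\ge(1-Cn^{-\delta})\,c(t)\,T(1^n).\tag{6.1}$$

Next consider $(\omega^{t-1},\nu^t,\omega^t,\nu^{t+1},\omega^{t+1})$. Adding a box to the first row of $\nu^t$ maps these sequences injectively to walks in $\mathcal G_{t+1}$. By the Markov property and Theorem 1.3, the resulting walk has deficit
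$$\Delta_t+\Delta_{t+1}+2\log\frac{c(t+1)}{c(t)}=O(n^{-\eta/2}).$$
Apply Lemma 6.1 with $k=2$, deleting a step. This gives
$$K(1,\dots,t-1,t+1,\dots,n)\ge(1-Cn^{-\delta})\,\frac{T(1^n)}{c(t+1)}.\tag{6.2}$$

The height vector in (6.1) is $(1,\dots,n+1)-\mathbf 1_{[t+1,n+1]}$. The one in (6.2) is $(1,\dots,n-1)+\mathbf 1_{[t,n-1]}$. Put $X=\tau(n-t)-\ell$. Apply Lemma 5.1 and Proposition 5.6 with $n+1$ and $n-1$ in place of $n$. They show that, within factors $1+O(n^{-\eta})$, the left sides of (6.1) and (6.2) equal
$$\mathrm e^{-X}\,T(1^{n+1})\qquad\text{and}\qquad \mathrm e^X\,T(1^{n-1}).$$

By Theorem 1.3 and (4.3), both $c(t)\mathrm e^X$ and $c(t+1)\mathrm e^X$ equal $\mathrm e^{-\ell}c_0(n)(1+O(n^{-1/41}))$. So for every large $n$,
$$\frac{T(1^{n+1})}{T(1^n)}\ge(1-Cn^{-\delta})\,\mathrm e^{-\ell}c_0(n),\qquad\frac{T(1^n)}{T(1^{n-1})}\le(1+Cn^{-\delta})\,\mathrm e^{-\ell}c_0(n).$$
Since $c_0(n+1)/c_0(n)=1+O(n^{-1/2})$, the first formula of the theorem follows. Summing its logarithm over $n$ gives the second. ∎

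### 6.3. Questions and Future Work

We have not optimized the exponents. The error in Theorem 1.1 is not summable, so the theorem gives an asymptotic equivalent for the ratio but not for $T(1^n)$ itself.

**Question 6.3.** Is the error term in the expansion of $\log T(1^n)$ of order $\sqrt n\log n$?

Theorem 1.1 gives the mean of the distribution encoded by O'Neill's Armstrong polynomial [17, §5]. The rest of that distribution is not determined here.

**Question 6.4.** What is the limit law of $\sum_i\log(a_{ii}+1)$, suitably normalized, for a uniformly random Tesler matrix?

## References

[1] I. Balashov, C. Bulavenko and Y. Molybog, *Tesler matrices and Lusztig data*, Electron. J. Combin. 33(2) (2026), P2.25. See also *Asymptotics of generalized Tesler matrices*, Proceedings of FPSAC 2026.

[2] A. Barvinok, *Asymptotic estimates for the number of contingency tables, integer flows, and volumes of transportation polytopes*, Int. Math. Res. Not. (2009).

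[3] A. Barvinok and J. A. Hartigan, *Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes*, Adv. in Appl. Math. 45 (2010).

[4] Z. Burda, J. Duda, J.-M. Luck and B. Waclaw, *Localization of the maximal entropy random walk*, Phys. Rev. Lett. 102 (2009).

[5] P. Brändén and J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020).

[6] P. Brändén, J. Leake and I. Pak, *Lower bounds for contingency tables via Lorentzian polynomials*, Israel J. Math. 253 (2023); arXiv:2008.05907.

[7] C. S. Chan, D. P. Robbins and D. S. Yuen, *On the volume of a certain polytope*, Experiment. Math. 9 (2000).

[8] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[9] J. Haglund, *A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants*, Adv. Math. 227 (2011).

[10] J. Huh, J. P. Matherne, K. Mészáros and A. St. Dizier, *Logarithmic concavity of Schur and related polynomials*, Trans. Amer. Math. Soc. 375 (2022); arXiv:1906.09633.

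[11] C. Krattenthaler, *Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes*, Adv. in Appl. Math. 37 (2006).

[12] J. Leake and A. H. Morales, *Capacity bounds on integral flows and the Kostant partition function*, arXiv:2406.07838.

[13] J. Leake and M. Mohammadi Yekta, *New bounds for integer flows and Verma modules, via denormalized Lorentzian Laurent series*, arXiv:2605.15136.

[14] J. B. Lewis and A. H. Morales, *A new way to compute values of the Kostant partition function*, arXiv:2612.15223.

[15] K. Mészáros, A. H. Morales and B. Rhoades, *The polytope of Tesler matrices*, Selecta Math. 23 (2017).

[16] A. Okounkov and N. Reshetikhin, *Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram*, J. Amer. Math. Soc. 16 (2003).

[17] J. O'Neill, *On the poset and asymptotics of Tesler matrices*, Electron. J. Combin. 25(2) (2018), P2.4; arXiv:1702.00866.

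[18] I. Schur, *Über die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten*, Math. Z. 1 (1918).

[19] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[20] D. Zeilberger, *Proof of a conjecture of Chan, Robbins, and Yuen*, Electron. Trans. Numer. Anal. 9 (1999).
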